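\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fq}{\mathfrak q}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
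\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\title[The discrete series of real Lie supergroups]
{The discrete series of real Lie supergroups and its geometric realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the square integrable irreducible Harish-Chandra supermodules of a linear real Lie supergroup of basic classical type. They are not assumed to be typical, to be generic, or to have a highest weight. They correspond to pairs formed by a Weyl chamber and a finite dimensional irreducible supermodule satisfying explicit inequalities at the noncompact simple roots. We compute their characters and formal degrees, and we realize them in the cohomology of line bundles on flag superdomains.
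\end{abstract}

\maketitle

\section{Introduction}

Harish-Chandra reached the discrete series of a real semisimple Lie group in two stages. In 1955--56 he constructed those of its members which have a highest weight \cite{HC1}. Ten years later he found all of them \cite{HC2}. They exist when the group has a compact Cartan subgroup. For a linear group they are indexed by a Weyl chamber and a finite dimensional irreducible representation, and their characters are pieces of Weyl's formula for that representation. Schmid realized them in the cohomology of line bundles on open orbits in the flag manifold \cite{Sch}.

\medskip
Carmeli, Fioresi and Varadarajan \cite{CFV} constructed the highest weight Harish-Chandra supermodules of a real Lie supergroup, both infinitesimally and on spaces of holomorphic sections. This is the super version of the first stage. Our aim is to carry out the second.

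\medskip
The earlier work on square integrable supermodules known to us concerns highest weight modules. Nishiyama \cite{Ni} computed characters of such modules for orthosymplectic superalgebras. Schmidt and Walcher \cite{SWa} introduced their formal superdimension for $\fsl(m|n)$, and Schmidt \cite{S} proved a Kac--Wakimoto theorem in the unitarizable case. For modules without a highest weight there are the reductions to the even part of Penkov \cite{Pe}, for generic parameters, and of Gorelik \cite{Go}, for strongly typical central characters. In type I, Chen and Mazorchuk \cite{CM} parametrize all simple supermodules by simple modules of the even part. These results do not decide which supermodules are square integrable. The difficulty lies with atypical parameters close to the walls, where the restriction to the even part has to be controlled exactly.

We begin with an infinitesimal theorem which involves no real form. Let $\fg$ be $\gl(m|n)$ or a complex basic classical Lie superalgebra with $\fg\neq A(n,n)$ and $\fg_1\neq0$. We call a $\fg$-module \emph{regular} if, as a $\fg_0$-module, it is a finite direct sum of simple modules with regular integral infinitesimal characters. Every such summand is a translate $T_\kappa M$ of a simple module $M$ having the infinitesimal character of the trivial module. Let $N(M)$ be the set of simple roots of $\fg_0$ outside the $\tau$-invariant of $M$. Definition \ref{def-pos} attaches to any set $N$ of simple roots a system of inequalities on the highest weight of a finite dimensional simple $\fg$-module $F$. We call $F$ \emph{$N$-positive} when they hold. The main infinitesimal result is Theorem \ref{thm-reg}, which can be summarized as follows.

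\begin{theorem}\label{intro1}
\begin{enumerate}
\item The $\fg_0$-summands of a simple regular $\fg$-module are translates of a single simple module $M$.
\item The simple regular modules belonging to $M$ are in bijection with the $N(M)$-positive modules $F$. For $\osp(2m+1|2n)$ and $G(3)$ we assume here condition \eqref{star} on $N(M)$.
\item The module attached to $F$ contains $T_\kappa M$ as many times as $F$ contains the simple $\fg_0$-module of highest weight $\kappa-\rho_0$.
\end{enumerate}
\end{theorem}

The proof rests on the smallness of $\fg_1$: tensoring with it can take a regular weight onto a wall, but almost never across one. We build a simple highest weight module layer by layer and show that, until a wall is reached, the construction does not depend on $M$. The tools are the projective functors of Bernstein and Gelfand \cite{BG} and the star action of Coulembier and Mazorchuk \cite{CoM}.

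In the second part of the paper $G_r$ is a connected linear real Lie supergroup whose complexified Lie superalgebra is $\fg$, and $K$ is a maximal compact subgroup of its even part. Condition \eqref{star} is then automatic. The results of Theorems \ref{thm-ds}, \ref{thm-char} and \ref{thm-geo} are the following.

\begin{theorem}\label{intro2}
\begin{enumerate}
\item $G_r$ has square integrable irreducible Harish-Chandra supermodules if and only if $\rk K=\rk\fg_0$.
\item They are then in bijection with the pairs $(C,F)$, where $C$ is a Weyl chamber modulo $W_K$ and $F$ is a finite dimensional irreducible representation of the complexified supergroup which is positive for the set of noncompact simple roots of $C$.
\item On the compact Cartan subgroup, the character of the module $\Pi(C,F)$ is obtained, up to sign, by keeping in the Weyl numerator of $F$ the exponents lying in $W_KC$. Its formal degree and superdegree are a fixed multiple of $\dim F$ and $\sdim F$.
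\item $\Pi(C,F)$ embeds in the Dolbeault cohomology of a line bundle on a flag superdomain of $G_r$.
\end{enumerate}
\end{theorem}

For typical $F$ the inequalities are written out in Corollary \ref{cor-typ}. For $U(p,q|r,s)$ they are written out for every $F$ in Section \ref{sec-ex}. We do not treat nonlinear covering groups. Square integrability is also not to be confused with unitarity, which for supergroups is far more restrictive \cite{NS}.

\section{The infinitesimal theory}

In this section we classify the simple regular $\fg$-modules. Modules are $\Z_2$-graded, and simple modules are counted up to change of parity.

\subsection{Summary of results on translation functors}

We fix a Cartan subalgebra $\fh$ and a Borel subalgebra $\fb_0\supset\fh$ of $\fg_0$, with simple roots $\Sigma$ and Weyl group $W$. Throughout this section Borel subsuperalgebras have even part $\fb_0$, and $\rho=\rho_0-\rho_1$ as usual. If a simple module has highest weight $\lambda$, we call $\xi=\lambda+\rho$ its \emph{parameter}. Under the odd reflection in a simple isotropic root $\beta$, the parameter becomes $\xi+\beta$ if $(\xi,\beta)=0$ and is unchanged otherwise (see \cite{Mu}).

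Let $\fs_1,\dots,\fs_k$ be the simple factors of $[\fg_0,\fg_0]$. For a factor $\fs$ we write $\Sigma_\fs$ and $W_\fs$ for its simple roots and Weyl group. By Kac's list \cite{Ka}, $\fg_1$ is a sum of minuscule $\fs$-modules, with two exceptions:
\[
\mathfrak{so}(2m+1)\subset\osp(2m+1|2n)\quad(m\geq1),\qquad G_2\subset G(3).
\]
We call these two factors \emph{special}. For them $\fg_1$ is a sum of copies of the module $V$, of dimension $2m+1$ or $7$, whose weights are $0$ and the short roots. We denote by $\sigma$ the short simple root of the special factor. The other factor is then $\fsp(2n)$, with $n=1$ for $G(3)$, and its simple roots are $\delta_1-\delta_2,\dots,2\delta_n$. A special factor is always numbered last.

Let $\fa$ be a sum of simple factors. Weights and simple roots are for the moment those of $\fa$. Let $P^+$ be the set of integral weights in the closed dominant chamber, and let $S(\kappa)$ be the set of simple roots orthogonal to $\kappa\in P^+$. Let $\cM$ be the category of $\fa$-modules having the infinitesimal character of the trivial module. We consider the following functors on $\cM$: the translation functors $T_\kappa$ from $\rho_0$ to $\kappa\in P^+$ and, if $\fa$ contains a special factor, the wall crossing functor $\theta$ for $\sigma$. The latter has a unit $\iota:\id\to\theta$ and a counit $\epsilon:\theta\to\id$.

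Write $Z(\eta)$ for the Verma module of highest weight $\eta-\rho_0$, and $M_w$ for the simple quotient of $Z(w\rho_0)$. Put $D(w)=\{\alpha\in\Sigma\mid w\alpha<0\}$. We use four standard facts (\cite{BB,BGi,BG,Du}; see also \cite[Ch.~7 and 10]{Hu}).

\begin{enumerate}
\item[(T1)] $T_\kappa$ is an equivalence for regular $\kappa$. If $M\in\cM$ is simple, then $T_\kappa M$ is simple or zero, and it determines $M$ when it is nonzero. There is a set $N(M)$ of simple roots, depending only on $\Ann M$, such that $T_\kappa M\neq0$ if and only if $S(\kappa)\subset N(M)$. We have $N(M_w)=D(w)$, and $T_\kappa M_w$, if nonzero, has highest weight $w\kappa-\rho_0$.

\item[(T2)] Let $M,M'$ be simple. If $\sigma\notin N(M)$, then $\theta M=0$. If $\sigma\in N(M)$, then $\iota$ is injective and $\epsilon$ is surjective on $M$. The spaces $\Hom(M',\theta M)$ and $\Hom(\theta M,M')$ are spanned by $\iota$ and $\epsilon$ for $M'=M$, and vanish for $M'\not\cong M$. Since $\epsilon\iota=0$, the module $\theta M$ is not semisimple. If $\sigma\in D(w)$ and $\kappa$ is regular, then $T_\kappa\theta M_w$ has the weight $wr_\sigma\kappa-\rho_0$, where $r_\sigma$ is the reflection in $\sigma$.

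\item[(T3)] Projective functors on $\cM$, and the natural transformations between them, are determined by their values on $Z(\rho_0)$. In particular the natural endomorphisms of $T_\kappa$ are scalars. The natural transformations $\id\to\theta$, $\theta\to\id$ and $\theta\to\theta$ are spanned by $\iota$, by $\epsilon$, and by $\id$ and $\iota\epsilon$, respectively.

\item[(T4)] The annihilator of a simple $M\in\cM$ equals $\Ann M_w$ for some $w$. It is contained in the annihilator of the trivial module.
\end{enumerate}

\begin{lemma}\label{lem-small}
Let $\nu\in P^+$ be regular. Then $\fg_1\otimes T_\nu$ is a direct sum of functors $T_\kappa$ and $T_\kappa\theta$, where $\kappa\in P^+$ and $\kappa-\nu$ is the restriction of an odd root. A summand $T_\kappa\theta$ occurs only if $\nu(\sigma^\vee)=1$ and $\kappa$ agrees with $\nu$ on the special factor.
\end{lemma}

\begin{proof}
We may treat one factor at a time and, by (T3), evaluate on $Z(\rho_0)$. Let $V'$ be a minuscule module or the module $V$. Then $V'\otimes Z(\nu)$ is projective in category $\mathcal O$ and has a flag with quotients $Z(\nu+\beta)$, where $\beta$ runs over the weights of $V'$. All the $\nu+\beta$ lie in $P^+$, except when $\nu(\sigma^\vee)=1$ and $\beta=-\sigma$. Distinct elements of $P^+$ have distinct infinitesimal characters, so the flag splits outside this exception. In the exceptional case $Z(\nu)$ and $Z(r_\sigma\nu)$ together form a projective summand. It must be the projective cover of $Z(r_\sigma\nu)$, which is $T_\nu\theta Z(\rho_0)$.
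\end{proof}

\subsection{The positivity conditions}

For each factor $\fs$ we fix a $\fg_0$-dominant element $h_\fs\in\fh$ which centralizes $\fs$ and has integral eigenvalues on $\fg$. If $\fs$ is special we require $\delta_j(h_\fs)=1$ for all $j$. Otherwise we take $h_\fs$ generic. Let $\fg=\bigoplus_j\fg^j$ be the resulting grading. Then
\[
\fl:=\fg^0=\widetilde\fs\oplus\fm,
\]
where $\fm=\gl(n)$ if $\fs$ is special, and $\fm$ is an abelian Lie algebra otherwise. We have $\widetilde\fs=\fs$, except that $\widetilde\fs=\osp(1|2n)$ for the symplectic factor of $\osp(2m+1|2n)$, $m\ge 0$, and of $G(3)$. For $j\neq0$, the even part of $\fg^j$ is a trivial $\fs$-module. Let $\fb_\fs$ be the Borel subsuperalgebra contained in $\bigoplus_{j\geq0}\fg^j$.

A simple highest weight $\fg$-module $L$ is \emph{$\fs$-finite} if $\fs$ acts on it locally finitely. Equivalently, its $\fb_\fs$-parameter $\xi$ restricts to the parameter of a finite dimensional $\widetilde\fs$-module. For such an $L$ and for $w\in W_\fs$, we denote by $w*L$ the simple module with $\fb_\fs$-parameter $w\xi$.

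A nonempty set $S\subset\Sigma_\fs$ is \emph{relevant} if some odd root is negative on $\alpha^\vee$ for all $\alpha\in S$. By inspection, the relevant sets are the singletons and at most one orthogonal pair. The pair consists of the last two simple roots of $\mathfrak{so}(2m)\subset\osp(2m|2n)$, $m\geq3$, or of the two end roots of $\mathfrak{so}(7)\subset F(4)$. Put $S^\vee=\sum_{\alpha\in S}\alpha^\vee$. Let $w_S$ be the shortest element of $W_\fs$ such that
\[
x_S=-w_SS^\vee
\]
is dominant. It inverts exactly the positive roots which are positive on $S^\vee$, so $D(w_S)=S$. For an $\fs$-finite $L$ we consider the inequality
\begin{equation}\tag{$H_S$}
(\Lambda_S+\rho_0)(x_S)<0 .
\end{equation}
Here $\Lambda_S$ is the highest weight of $w_S*L$ for any Borel subsuperalgebra whose roots are nonnegative on $x_S$. It is obtained from $w_S\xi$ by a sequence of odd reflections. Clearly $(H_S)$ is equivalent to
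\begin{equation}\label{allweights}
(\eta+\rho_0)(x_S)<0\quad\text{for every weight $\eta$ of $w_S*L$.}
\end{equation}

\begin{definition}\label{def-pos}
Let $N\subset\Sigma$, and let $w_i^N$ be the longest element of $W_{\fs_i}$ with $D(w_i^N)=N\cap\Sigma_{\fs_i}$. Let $F$ be a finite dimensional simple $\fg$-module. Put $F_0=F$ and $F_i=w_i^N*F_{i-1}$. We say that $F$ is \emph{$N$-positive} if, for $i=1,\dots,k$ in turn, $F_{i-1}$ satisfies $(H_S)$ for every relevant $S\subset N\cap\Sigma_{\fs_i}$.
\end{definition}

We shall see that, once the first $i$ steps have been passed, $F_i$ is $\fs_j$-finite for all $j>i$. So the definition is meaningful. When $\fg$ has a special factor we impose on $N$ the condition
\begin{equation}\label{star}
\sigma\in N\ \Longrightarrow\ 2\delta_n\in N .
\end{equation}

Now take $\fa=[\fg_0,\fg_0]$. For $\kappa\in\fh^*$ whose restriction to $\fa$ lies in $P^+$, we make $T_\kappa M$ a $\fg_0$-module by letting the center of $\fg_0$ act through $\kappa$. For regular $\kappa$, the module $V_\kappa=T_\kappa\C$ is the finite dimensional simple module of highest weight $\kappa-\rho_0$. For simple $M\in\cM$, let $\cC(M)$ be the category of $\fg$-modules which, over $\fg_0$, are finite direct sums of modules $T_\kappa M$ with $\kappa$ regular.

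\begin{theorem}\label{thm-reg}
\begin{enumerate}
\item Every simple regular $\fg$-module lies in $\cC(M)$ for exactly one simple $M\in\cM$.
\item Suppose that $N=N(M)$ satisfies \eqref{star}. Then there is a bijection $F\mapsto\Pi(M,F)$ from the $N$-positive finite dimensional simple $\fg$-modules onto the simple objects of $\cC(M)$.
\item $\Pi(M,F)$ has the central character of $F$. If $F=\bigoplus_\kappa V_\kappa\otimes E_\kappa$ as a $\fg_0$-module, then
\[
\Pi(M,F)=\bigoplus_\kappa T_\kappa M\otimes E_\kappa
\]
as a $\fg_0$-module, with the same superspaces $E_\kappa$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of the section. We first note what positivity means in the typical case.

\begin{corollary}\label{cor-typ}
A typical $F$ with parameter $\xi$ is $N$-positive if and only if
\[
\xi(\alpha^\vee)>\frac12\sum_{\beta\in\Delta_1^+}|\beta(\alpha^\vee)|\qquad\text{for all }\alpha\in N .
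\]
\end{corollary}

\begin{proof}
Odd reflections do not change a typical parameter, and the earlier steps of Definition \ref{def-pos} do not change its restriction to the current factor. For the Borel subsuperalgebra used in $(H_S)$ we have $\rho_1(x_S)=\frac12\sum_{\beta\in\Delta_1^+}|\beta(S^\vee)|$. So $(H_S)$ says that $\xi(S^\vee)$ exceeds this number. The inequality for a pair follows from those for its two elements.
\end{proof}

\subsection{Changing the underlying module}

Let $\fa$ again be any sum of simple factors, and let $M\in\cM$ be simple. Let $\cC_\fa(M)$ be the category of $\fg$-modules which have the form
\[
X=\bigoplus_{\kappa\text{ regular}}T_\kappa M\otimes E_\kappa
\]
over $\fa$. Here the $E_\kappa$ are arbitrary superspaces. They are modules for the centralizer of $\fa$ in $\fg_0$.

\begin{lemma}\label{lem-transfer}
Let $M,M'\in\cM$ be simple, with $\Ann M\subset\Ann M'$. There is an exact faithful functor $\cC_\fa(M)\to\cC_\fa(M')$ which leaves the modules $E_\kappa$ unchanged and preserves central characters. These functors are compatible with composition, and they are equivalences when $\Ann M=\Ann M'$.
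\end{lemma}

\begin{proof}
A natural transformation between projective functors which vanishes on $M$ also vanishes on $M'$. Indeed, projective functors are exact and commute with sums and products. The module $U(\fa)/\Ann M$ embeds in a product of copies of $M$, and $M'$ is a quotient of it.

By Lemma \ref{lem-small}, (T2) and Schur's lemma, every $\fa$-map $\fg_1\otimes T_\nu M\to T_\kappa M$, with $\nu$ and $\kappa$ regular, is the value at $M$ of a natural transformation. Hence so is the action map $\fg_1\otimes X\to X$. Evaluate this transformation at $M'$. By the first paragraph, the result does not depend on the transformation chosen.

Each of the following says that a certain natural transformation vanishes on $M$: that the action map is $\fg_0$-equivariant; that $x(yv)+y(xv)=[x,y]v$ for odd $x,y$; that given maps between the spaces $E_\kappa$ define a $\fg$-homomorphism; that a central element acts by a given scalar. All of them therefore remain true for $M'$. The last assertion is clear from the construction.
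\end{proof}

By (T4) we can always take $M'=\C$. We denote the resulting functor by $\Phi_\fa$, and by $\Phi$ when $\fa=[\fg_0,\fg_0]$. The functor $\Phi$ takes $\cC(M)$ to finite dimensional $\fg$-modules. On $\cC(M_w)$ it is the composite of the functors $\Phi_{\fs_i}$, in any order.

\subsection{One simple factor}

In this subsection $\fa=\fs$ is a simple factor, and highest weights are taken for $\fb_\fs$ unless we say otherwise. When $\fs$ is special we consider the following condition on a highest weight $\lambda$:
\begin{equation}\label{neg}
\text{the $\delta_j$-coordinates of $\lambda+\rho_0$ are negative integers.}
\end{equation}
Since $\rho_1=\frac12\dim V\sum_j\delta_j$, it implies that the $\delta_j$-coordinates of $\lambda+\rho$ lie in
\[
I=\{b\in\Z+\tfrac12\mid b\leq-1-\tfrac12\dim V\}.
\]

\begin{proposition}\label{prop-one}
Let $w\in W_\fs$ and $N=D(w)$.
\begin{enumerate}
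\item Every simple highest weight module in $\cC_\fs(M_w)$ has the form $w*L$ with $L$ $\fs$-finite.
\item Let $L$ be $\fs$-finite. If $\sigma\in N$, assume that its highest weight satisfies \eqref{neg}. Then $w*L\in\cC_\fs(M_w)$ if and only if $L$ satisfies $(H_S)$ for all relevant $S\subset N$. In this case $\Phi_\fs(w*L)\cong L$.
\end{enumerate}
\end{proposition}

We need two lemmas. The first describes the top eigenspace of $h_\fs$. For $\osp(1|2n)$ it is a form of the results in \cite{Go}.

\begin{lemma}\label{lem-top}
Let $L$ be $\fs$-finite. There is a functor $\Psi$ from $\cM$ to $\fl$-modules such that $\Psi M_u$ is the top eigenspace of $h_\fs$ in $u*L$, for every $u\in W_\fs$. Its restriction to $\fs$ is a direct sum of functors $T_\kappa$. If one of these has $\alpha\in S(\kappa)$, then one of them has $S(\kappa)=\{\alpha\}$.
\end{lemma}

\begin{proof}
The top eigenspace is the simple highest weight $\fl$-module with the same highest weight. The summand $\fm$ contributes a tensor factor independent of $u$, which we omit. Let $\xi$ be the parameter of $L$, restricted to $\fs$. If $\widetilde\fs=\fs$, take $\Psi=T_\xi$.

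Let $\widetilde\fs=\osp(1|2n)$, so that $\xi_1>\dots>\xi_n\geq\frac12$ are half-integers. Put $\Gamma=\{\pm\frac12\}^n$ and $\eta=\xi+(\frac12,\dots,\frac12)$. Define $\Psi$ as $\Ind_\fs^{\widetilde\fs}\circ T_\eta$ followed by the projection onto the central character of $\xi$.

The module $\Ind Z(u\eta)$ has a Verma flag with parameters $u(\eta+\gamma)$, $\gamma\in\Gamma$. The weights $\eta+\gamma$ lie in the closed dominant chamber, and central characters of $\widetilde\fs$ correspond to $W_\fs$-orbits. So $\Psi Z(u\rho_0)$ is the Verma module with parameter $u\xi$. For $u=1$ its restriction to $\fs$ is $\bigoplus_\gamma Z(\xi+\gamma)$. By (T3), the restriction of $\Psi$ is $\bigoplus_\gamma T_{\xi+\gamma}$.

Induction from $\fs$ to $\widetilde\fs$ agrees with coinduction up to parity. By adjunction, every nonzero submodule and every nonzero quotient of $\Psi M_u$ contains the constituent $T_\eta M_u$. This constituent occurs only once, so $\Psi M_u$ is simple.

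Finally, suppose $\alpha\in S(\xi+\gamma)$, where $\alpha=\delta_i-\delta_{i+1}$, or $\alpha=2\delta_n$ and $i=n$. Then $\xi(\alpha^\vee)$ has its least possible value, and $S(\eta-\delta_i)=\{\alpha\}$.
\end{proof}

The second lemma will show that the summands $T_\kappa\theta$ of Lemma \ref{lem-small} create no new constituents. We write $w_\sigma$, $x_\sigma$ and $(H_\sigma)$ for the objects attached to $S=\{\sigma\}$.

\begin{lemma}\label{lem-special}
Let $\fs$ be special, and let $L$ be $\fs$-finite and satisfy \eqref{neg} and $(H_\sigma)$. Suppose that $T_\kappa M_{w_\sigma}$ is an $\fs$-submodule of $w_\sigma*L$, where $\kappa$ is regular and $\kappa(\sigma^\vee)=1$. Then no parameter $\kappa+\sum b'_j\delta_j$ with all $b_j'\in I$ has the central character of $L$.
\end{lemma}

\begin{proof}
Suppose that one of them does.

\emph{Case $\osp(2m+1|2n)$.} Write the parameter of $L$ as $\sum a_i\ep_i+\sum b_j\delta_j$, with $a_1>\dots>a_m>0$ and $b_j\in I$. The polynomials $\sum a_i^{2r}-\sum b_j^{2r}$ lie in the image of the Harish-Chandra homomorphism \cite[Ch.~13]{Mu}. Hence the multisets $\{a_i^2\}\cup\{b_j'^2\}$ and $\{\kappa_i^2\}\cup\{b_j^2\}$ are equal. Since $\kappa_m=\frac12$ and $|b'_j|>\frac12$, we get $a_m=\frac12$.

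The parameter of $w_\sigma*L$ then has $\ep_1$-coordinate $-\frac12$, and $x_\sigma=\ep_1^\vee$. The odd reflections in $\delta_n-\ep_1,\dots,\delta_1-\ep_1$ do not change this parameter, because $|b_j|>\frac12$. They lead to a Borel subsuperalgebra whose roots are nonnegative on $x_\sigma$, and there $\rho_1$ has $\ep_1$-coordinate $n$. So $(\Lambda_\sigma+\rho_0)(x_\sigma)=2n-1>0$, contrary to $(H_\sigma)$.

\emph{Case $G(3)$.} Let $\gamma$ be the highest short root of $G_2$, so that $x_\sigma=\gamma^\vee$. Normalize the form by $(\gamma,\gamma)=2=-(\delta,\delta)$. By \eqref{allweights}, the integer $(\eta+\rho_0)(\gamma^\vee)$ is at most $-1$ on the weights of $w_\sigma*L$. It equals $-1$ on the highest weight vector of $T_\kappa M_{w_\sigma}$, so this vector lies in the top eigenspace of $\gamma^\vee$.

That eigenspace is a simple module for the centralizer $\C\gamma^\vee\oplus\fsl(2)\oplus\osp(1|2)$ of $\gamma^\vee$. The Casimir operator of $\fsl(2)$ is therefore a scalar on it. It follows that the $G_2$-component $y$ of $\Lambda_\sigma+\rho_0$ satisfies $(y,\gamma)=-1$ and $(y,y)=(\kappa,\kappa)$. For the Borel subsuperalgebra in question $\rho_1=2\gamma+\frac12\delta$. So the parameter is $y-2\gamma+b\delta$ with $b\in\Z+\frac12$. Comparing the eigenvalues of the Casimir operator of $\fg$ gives
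\[
(\kappa,\kappa)+12-2b^2=(\kappa,\kappa)-2b'^2 .
\]
Thus $b^2-b'^2=6$, which is impossible for half-integers with $|b'|\geq\frac92$.
\end{proof}

We can now prove the proposition.

\begin{proof}[Proof of Proposition \ref{prop-one}]
(1) The top eigenspace $X_0$ of $h_\fs$ is a simple highest weight $\fl$-module. Over $\fs$ it is a sum of modules $T_\kappa M_w$ with $\kappa$ regular. If $\widetilde\fs=\fs$, the assertion follows from (T1). Otherwise apply Lemma \ref{lem-transfer} to $\osp(1|2n)$. It shows that $X_0$ has the central character of a finite dimensional $\widetilde\fs$-module. So our module is $u*L$ for some $u$ and some $\fs$-finite $L$. By the proof of Lemma \ref{lem-top}, $X_0$ contains a regular translate of $M_u$. Hence $u=w$.

\medskip
(2) Let
\[
\cW=\{u\in W_\fs\mid D(u)\subset N\},\qquad \cW'=\{u\in\cW\mid \sigma\in D(u)\}.
\]
The second family is used only when $\sigma\in N$. Put $L^u=u*L$. Let $L^u_d$, the \emph{layer} $d$, be the eigenspace of $h_\fs$ whose eigenvalue is $d$ less than the top one.

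Since $L^u$ is simple, a layer $d>0$ is generated by the earlier layers and contains no nonzero vector killed by all $\fg^k$, $k>0$. It is therefore the image of the $\fl$-map
\begin{gather*}
\varphi:\ A=\bigoplus_{j>0}\fg^{-j}\otimes L^u_{d-j}\longrightarrow
B=\bigoplus_{k>0}\Hom(\fg^k,L^u_{d-k}),\\
\varphi(y\otimes v)(x)=[x,y]v+(-1)^{|x||y|}\,y(xv).
\end{gather*}
This formula involves only the action of $\fg$ among the layers $<d$. The two maps in the factorization $A\to L^u_d\to B$ give the action of $\fg$ into and out of the layer $d$.

Fix one of the two families, and let $u$ range over it. We say that the layers $<d$ are \emph{uniform} if there are $\fm$-modules $E_{j,\kappa}$, independent of $u$, with
\[
L^u_j=\bigoplus_{\kappa\text{ regular}}T_\kappa M_u\otimes E_{j,\kappa}\qquad(j<d),
\]
and if every action map between these layers is the value at $M_u$ of a natural transformation independent of $u$. We say that the layer $d$ is \emph{obstructed} if one of the following holds.
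\begin{enumerate}
\item[(a)] There is a $\kappa$, with $S(\kappa)$ a relevant subset of $N$, such that $T_\kappa M_u$ is an $\fs$-summand of $L_d^u$ for all $u$.
\item[(b)] $\sigma\in N$, and there is a regular $\kappa$ with $\kappa(\sigma^\vee)=1$ such that $T_\kappa\theta M_u$ is an $\fs$-summand of $L^u_d$ for all $u$.
\end{enumerate}

\medskip\noindent
\textbf{Claim.} \emph{If $\sigma\in N$ and the family is $\cW$, assume $(H_\sigma)$. If the layers $<d$ are uniform, then either the layer $d$ is obstructed or the layers $\leq d$ are uniform.}

\medskip
The functors $T_\kappa$ with $S(\kappa)\not\subset N$ vanish on all the $M_u$, and so does $\theta$ if $\sigma\notin N$. We discard them. For $d=0$ the claim is then Lemma \ref{lem-top}.

Let $d>0$. By uniformity, $\varphi$ is the value at $M_u$ of a natural transformation independent of $u$. By Lemma \ref{lem-small}, it is a direct sum, over $\kappa\in P^+$, of transformations
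\[
\varphi_\kappa:\ (T_\kappa\otimes A^0)\oplus(T_\kappa\theta\otimes A^1)\longrightarrow
(T_\kappa\otimes B^0)\oplus(T_\kappa\theta\otimes B^1).
\]
Here $A^0,A^1,B^0,B^1$ are $\fm$-modules. We have $A^1=B^1=0$ unless $\sigma\in N$, $\kappa(\sigma^\vee)=1$, and $T_\kappa$ occurs in an earlier layer.

If $\kappa$ is singular, then $S(\kappa)$ is relevant, because $\kappa$ differs from a regular dominant weight by an odd root. By (T3), $\varphi_\kappa$ is given by a linear map $A^0\to B^0$. If this map is nonzero we are in case (a). Otherwise $\kappa$ contributes nothing to the layer.

Let $\kappa$ be regular. By (T3) there are linear maps $G':A^1\to B^1$ and $G:A^0\oplus A^1\to B^0\oplus B^1$ such that
\[
\varphi_\kappa=\id_{T_\kappa\theta}\otimes G'+(\id\oplus\iota)\circ G\circ(\id\oplus\epsilon).
\]
If $G'\neq0$, some matrix entry of $\varphi_\kappa$ is an invertible endomorphism of $T_\kappa\theta$. We are then in case (b).

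Suppose that $G'=0$, and let $E$ be the image of $G$. Since $\varphi$ commutes with $\fm$, so does $G$, and $E$ is an $\fm$-module. We obtain natural transformations $p$ to $T_\kappa\otimes E$ and $i$ from $T_\kappa\otimes E$, with $\varphi_\kappa=i\circ p$. On $M_u$, the map $p$ is surjective and $i$ is injective whenever $A^1=B^1=0$ or $\sigma\in D(u)$. To have the same for the remaining $u$, which occur only in the family $\cW$, we must show:
\begin{equation}\label{split}
G(A^0)=E,\quad\text{and the projection $E\to B^0$ is injective.}
\end{equation}

In this situation $\fs$ is special and $(H_\sigma)$ holds. We work in the module $L^{w_\sigma}$. Let $X\subset T_\kappa M_{w_\sigma}\otimes E$ be a generalized eigenspace of the center of $U(\fm)$. Put $\fu^\pm=\bigoplus_{j>0}\fg^{\pm j}$. The layer $d$ is a quotient of the tensor product of the layer $0$ with a finite dimensional piece of $U(\fu^-)$. The weights of $U(\fu^-)$ have nonpositive $\delta_j$-coordinates. By Kostant's theorem on infinitesimal characters in tensor products, $X$ has the generalized infinitesimal character of a parameter $\kappa+\sum b'_j\delta_j$ with $b'_j\in I$.

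By Lemma \ref{lem-special} there is a central element $z\in U(\fg)$ which is zero on $L^{w_\sigma}$ and takes a nonzero value on this parameter. Write $z=z_\fl+z'$, with $z_\fl$ central in $U(\fl)$ and $z'\in\fu^-U(\fg)\fu^+$. Then $z'=-z_\fl$ is invertible on $X$. By complete reducibility, $z'$ is the image of an $\fl$-invariant element of $\fu^-\otimes U(\fg)\otimes\fu^+$. So its action on the layer $d$ factors through $\fl$-maps
\[
L_d^{w_\sigma}\longrightarrow B\longrightarrow A\longrightarrow L_d^{w_\sigma},
\]
in which the two outer maps come from the factorization of $\varphi$. As this holds for every $X$, the map $p$ has a section and $i$ has a retraction on $M_{w_\sigma}$. By (T2), the components of the section in $T_\kappa\theta M_{w_\sigma}$ are multiples of $\iota$, and $p$ kills them since $\epsilon\iota=0$. Hence $G(A^0)=E$. In the same way the retraction vanishes on the $B^1$-component of $i$, so $E\to B^0$ is injective. This proves \eqref{split}.

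Thus, if the layer $d$ is not obstructed, it equals $\bigoplus_\kappa T_\kappa M_u\otimes E_{d,\kappa}$ with $E_{d,\kappa}=E$. The action into and out of it is given by $p$ and $i$. It remains to consider the odd part of $\fl$, which is present only for a nonspecial factor. In that case $p$ has a natural section, and an element of $\fl$ acts on the layer as the composite of this section, its action on $A$, and $p$. This is natural too, and the claim is proved.

\medskip
We make three observations.
\begin{enumerate}
\item[(i)] If a layer is obstructed, then $L^w\notin\cC_\fs(M_w)$. Indeed, by (T1) and (T2) it has a nonzero summand which is singular or not semisimple.
\item[(ii)] If a layer is obstructed for the family $\cW$, then $(H_S)$ fails for some relevant $S\subset N$. In case (a), take $S=S(\kappa)$. Then $L^{w_S}$ has a weight $\eta$ with $(\eta+\rho_0)(x_S)=-\kappa(S^\vee)=0$. In case (b), $L^{w_\sigma}$ has a weight with $(\eta+\rho_0)(x_\sigma)=-(r_\sigma\kappa)(\sigma^\vee)=1$. Both contradict \eqref{allweights}.
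\item[(iii)] If $L^{w_S}\in\cC_\fs(M_{w_S})$, then $(H_S)$ holds. Indeed, on the weights of $T_\kappa M_{w_S}$ we have $(\eta+\rho_0)(x_S)\leq-\kappa(S^\vee)<0$.
\end{enumerate}

Suppose that all the inequalities $(H_S)$ hold. By the claim and (ii), all layers are uniform for $\cW$. In particular $L^w\in\cC_\fs(M_w)$. The same natural transformations describe $L^w$ and $L^1=L$, so $\Phi_\fs(L^w)\cong L$.

Conversely, suppose that $L^w\in\cC_\fs(M_w)$. If $\sigma\in N$, we first use the family $\cW'$, which contains $w$ and $w_\sigma$. By the claim and (i), all its layers are uniform, so $(H_\sigma)$ holds by (iii). The claim now applies to $\cW$ in every case. By (i) all layers are uniform for $\cW$, and (iii) gives all the inequalities.
\end{proof}

\subsection{The classification}

We now put the factors together.

\begin{proof}[Proof of Theorem \ref{thm-reg}]
Let $M\not\cong M'$ be simple, and let $\nu,\kappa$ be regular. By Lemma \ref{lem-small}, (T1) and (T2), there is no nonzero $\fg_0$-map $\fg_1\otimes T_\nu M\to T_\kappa M'$. So in a regular module the translates of a fixed $M$ span a $\fg$-submodule. This proves (1).

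For (2) and (3) it suffices to show that $\Phi$ induces a bijection from the simple objects of $\cC(M)$ onto the $N$-positive modules. By (T4) and Lemma \ref{lem-transfer} we may assume $M=M_w$, where $w=w_1\cdots w_k$ with $w_i\in W_{\fs_i}$ and $D(w)=N$. The simple objects of $\cC(M_w)$ are then highest weight modules.

Let $\fs_i$ be nonspecial, and let $w'$ be obtained from $w$ by replacing $w_i$ with $w_i^N$. The criterion in Proposition \ref{prop-one} depends only on $D(w_i)$, and $\Phi_{\fs_i}$ does not change the multiplicity spaces as modules for the other factors. So $w_i*L\mapsto w_i^N*L$ is a bijection between the simple objects of $\cC(M_w)$ and those of $\cC(M_{w'})$, and it is compatible with $\Phi$. We may therefore assume that $w_i=w_i^N$ for every nonspecial factor.

Let $\Pi\in\cC(M_w)$ be simple. By Proposition \ref{prop-one}(1), $\Pi=w_k*L$ with $L$ $\fs_k$-finite. Suppose that $\sigma\in N$. Then $2\delta_n\in N$ by \eqref{star}, so $w_1^N$ is minus a permutation of the $\delta_j$. The highest weight $\lambda$ of $\Pi$ is the highest weight of one of its $\fg_0$-summands. Hence the symplectic component of $\lambda+\rho_0$ is $w_1^N\kappa$ for a regular $\kappa\in P^+$. The highest weight of $L$ has the same symplectic component, so \eqref{neg} holds.

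In all cases, Proposition \ref{prop-one}(2) now shows that $L$ satisfies the inequalities for $\fs_k$ and that $L\cong\Phi_{\fs_k}(\Pi)\in\cC(M_{w_1\cdots w_{k-1}})$. Repeating this for $\fs_{k-1},\dots,\fs_1$, we find that $F=\Phi(\Pi)$ is simple and $N$-positive. We also find $\Pi=w_k*F_{k-1}$, so $F$ determines $\Pi$.

Conversely, let $F$ be $N$-positive. Proposition \ref{prop-one}(2) shows successively that $F_i\in\cC(M_{w_1\cdots w_i})$ for $i<k$. In particular $F_i$ is $\fs_j$-finite for $j>i$, and \eqref{neg} holds at the last step for the same reason as before. So $w_k*F_{k-1}$ is a simple object of $\cC(M_w)$, and $\Phi$ sends it to $F$.
\end{proof}

\section{Representations of the supergroup}

In this section we apply Theorem \ref{thm-reg} with $M$ in the discrete series of the even group.

Let $G=(G_0,\fg)$ be a complex Lie supergroup, written as a super Harish-Chandra pair, with $G_0$ connected and reductive. Let $\fg_r$ be a real form of $\fg$, and let $G_{r,0}$ be the connected subgroup of $G_0$ with Lie algebra $\fg_{r,0}$. We assume that $G_{r,0}$ is the identity component of a real form of $G_0$, and we put $G_r=(G_{r,0},\fg_r)$. Let $K$ be a maximal compact subgroup of $G_{r,0}$. A \emph{Harish-Chandra supermodule} is a finitely generated $(\fg,K)$-supermodule with finite $K$-multiplicities. It has finite length as a $(\fg_0,K)$-module. For its globalization see \cite{Al}.

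\subsection{The discrete series}

A smooth function on $G_r$ is a $U(\fg_0)$-linear map $U(\fg)\to C^\infty(G_{r,0})$. Vectors $v$ in a Harish-Chandra supermodule $\Pi$ and $v^*$ in its $K$-finite dual define the matrix coefficient
\[
u\longmapsto\bigl(g\mapsto\langle v^*,g\cdot uv\rangle\bigr).
\]

\begin{definition}
$\Pi$ is \emph{square integrable} if all its matrix coefficients take their values in $L^2(G_{r,0})$. The irreducible square integrable supermodules form the \emph{discrete series} of $G_r$.
\end{definition}

If $\Pi$ is square integrable, finitely many vectors $v^*$ embed it, as a $(\fg_0,K)$-module, in a sum of copies of $L^2(G_{r,0})$. It is therefore a finite direct sum of discrete series modules of $G_{r,0}$. The converse is clear.

We recall the ordinary theory \cite{HC2,HS,KV}. The group $G_{r,0}$ has a discrete series if and only if $K$ contains a Cartan subgroup $T$. Assume that it does, and let $\fh$ be the complexified Lie algebra of $T$. To a Weyl chamber $C$ and a weight $\kappa\in C$ such that $\kappa-\rho_0$ is a character of $T$ there corresponds a discrete series module $\pi_C(\kappa)$. These modules exhaust the discrete series, and the only isomorphisms among them come from the action of $W_K$.

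Given $C$, we take it as the dominant chamber and put $\pi_C=\pi_C(\rho_0)$. Then $\pi_C(\kappa)=T_\kappa\pi_C$, and $N(\pi_C)$ is the set $N_C$ of noncompact simple roots of $C$.

\begin{theorem}\label{thm-ds}
$G_r$ has a discrete series if and only if $\rk K=\rk\fg_0$. In that case the modules
\[
\Pi(C,F):=\Pi(\pi_C,F)
\]
form a complete and irredundant list of its members. Here $C$ runs over the Weyl chambers modulo $W_K$, and $F$ over the $N_C$-positive finite dimensional irreducible representations of $G$.
\end{theorem}

\begin{proof}
The rank condition is necessary by the ordinary theory, so assume it. In every real form of $\osp(2m+1|2n)$ or $G(3)$ the symplectic factor is $\fsp(2n,\mathbb R)$ \cite{Ka,Pa}. Its long roots are all noncompact, so $N_C$ satisfies \eqref{star}.

Since $K$ is connected, an irreducible Harish-Chandra supermodule is simple over $\fg$. If it is square integrable, it is regular and lies in $\cC(\pi_C)$, for a chamber $C$ which is unique modulo $W_K$. By Theorem \ref{thm-reg} it is $\Pi(\pi_C,F)$ for a unique $N_C$-positive $F$. The weights $\kappa-\rho_0$ of its summands are characters of $T$, so $F$ is a representation of $G$.

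Conversely, for such an $F$ the module $\Pi(\pi_C,F)$ is a finite sum of modules $\pi_C(\kappa)$. The action map of $\fg_1$ is $\fg_0$-equivariant, hence $K$-equivariant. So we obtain a square integrable irreducible Harish-Chandra supermodule. Finally, by Corollary \ref{cor-typ}, typical modules $F$ far enough from the walls are $N_C$-positive for every $C$.
\end{proof}

\subsection{Character and formal degree}

Let $\Pi=\Pi(C,F)$, and write $F=\bigoplus V_\kappa\otimes E_\kappa$ over $\fg_0$. Put $q=\frac12\dim G_{r,0}/K$ and
\[
D_0=\prod_{\alpha\in\Delta_0^+}(e^{\alpha/2}-e^{-\alpha/2}),\qquad
D_1=\prod_{\beta\in\Delta_1^+}(e^{\beta/2}+e^{-\beta/2}).
\]
Following \cite{SWa}, the \emph{formal degree} of $\Pi$ is the sum of the formal degrees of its $G_{r,0}$-summands. The \emph{formal superdegree} is the same sum with signs given by the parity.

\begin{theorem}\label{thm-char}
\begin{enumerate}
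\item On the regular elements of $T$, the distribution character of $\Pi$ is
\[
\Theta_\Pi=\frac{(-1)^q}{D_0}\sum_\kappa\dim E_\kappa\sum_{w\in W_K}\sgn(w)e^{w\kappa}.
\]
For the supercharacter, replace $\dim$ by $\sdim$.
\item If $F$ is typical with parameter $\xi$, then
\[
\Theta_\Pi=(-1)^q\frac{D_1}{D_0}\sum_{w\in W_K}\sgn(w)e^{w\xi}.
\]
\item There is a constant $c>0$, depending only on the Haar measure, such that the formal degree of $\Pi$ is $c\dim F$ and its formal superdegree is $c\sdim F$.
\item For $\fg=\gl(m|n)$ or $\osp(m|2n)$, the formal superdegree is nonzero if and only if $\Pi$ has maximal atypicality.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm-reg}, $\Pi=\bigoplus\pi_C(\kappa)\otimes E_\kappa$. Parts (1) and (3) follow from Harish-Chandra's character formula and from his formula $c\dim V_\kappa$ for the formal degree of $\pi_C(\kappa)$. Since $\Pi$ and $F$ have the same central character, (4) follows from (3) and from Serganova's theorem that $\sdim F\neq0$ exactly for maximally atypical $F$ \cite{Se}.

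For (2), note that by (1) the function $(-1)^qD_0\Theta_\Pi$ is the part of $D_0\ch F$ with exponents in $W_KC$. By Kac's formula \cite{Ka2},
\[
D_0\ch F=\sum_{w\in W}\sgn(w)\,w(D_1e^\xi).
\]
Let $\tau=\Sigma\setminus N_C$, and let $W_\tau\subset W_K$ be the group generated by the corresponding reflections. Let $\eta$ be an exponent of $D_1e^\xi$, and choose $u\in W_\tau$ such that $u\eta$ is dominant for $\tau$. For $\alpha\in N_C$, the difference $u^{-1}\alpha^\vee-\alpha^\vee$ is a sum of positive coroots. As $\xi$ is dominant and $D_1$ is $W$-invariant, Corollary \ref{cor-typ} gives $(u\eta)(\alpha^\vee)>0$. So either $\eta$ is fixed by a reflection in $W_\tau$ and contributes nothing to either sum, or $\eta\in W_\tau C$. In the second case $w\eta\in W_KC$ if and only if $w\in W_K$.
\end{proof}

The numbers $\dim E_\kappa$ are those of a finite dimensional module, so they can be read from the known character formulas, for instance those of \cite{GS}. Weighting Blattner's formula \cite{HS} by them gives the $K$-types of $\Pi$.

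\subsection{The geometric realization}

We keep the notation $\Pi=\Pi(C,F)$ and $\tau=\Sigma\setminus N_C$. Let $\fq=\fl_\tau+\fu$ be the standard parabolic subalgebra of $\fg_0$ defined by $\tau$. The real form of $\fl_\tau$ is the Lie algebra of a compact connected subgroup $K_\tau\subset K$. Let $s$ be the number of compact roots in $\fu$.

Let $\Delta_0'$ be the positive system obtained from $C$ by reversing the roots of $\fu$. It is the image of $\Delta_0^+$ under the inverse of $w^N=w_1^N\cdots w_k^N$, where $N=N_C$. Twist the module $F_k$ of Definition \ref{def-pos} by an inner automorphism representing this inverse. We obtain a simple module $L$ which has a highest weight for each positive system $\Delta'$ of $\fg$ with even part $\Delta_0'$.

Choose any such $\Delta'$, and let $\Lambda$ be the highest weight of $L$. Let $B\subset G$ be the Borel subsupergroup with roots $-\Delta'$, and let $\fb$ be its Lie superalgebra. The orbit $D=G_rB/B$ is open in $G/B$ and has reduced space $G_{r,0}/T$ (see \cite{CFV}). Let $\cL_\Lambda$ be the sheaf on $D$ of holomorphic functions on $G_rB$ satisfying $f(gb)=e^\Lambda(b)^{-1}f(g)$.

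\begin{theorem}\label{thm-geo}
$\Pi(C,F)$ is a submodule of the $K$-finite part of $H^s(D,\cL_\Lambda)$.
\end{theorem}

When $s=0$, this is a realization on holomorphic sections of the kind found in \cite{CFV}.

\begin{proof}
We use the derived Zuckerman functors $R^j\Gamma_T^K$. They take $(\fg,T)$-modules to $(\fg,K)$-modules and commute with restriction to $\fg_0$ \cite{Sa}. The first step is a super version of the construction of the discrete series from highest weight modules, which goes back to Enright and Varadarajan \cite{EV}.

By the proof of Theorem \ref{thm-reg}, $L=\bigoplus Y_\kappa\otimes E_\kappa$ over $\fg_0$, where $Y_\kappa$ is simple with $\Delta_0'$-highest weight $\kappa-\rho_0+2\rho(\fu)$. Since $\kappa$ is positive on the coroots of $\fu$, the module $Y_\kappa$ is a generalized Verma module for the parabolic subalgebra opposite to $\fq$. It is also the corresponding module coinduced from $\fq$. By \cite[Ch.~V and Thm.~11.178]{KV}, $R^j\Gamma_{K_\tau}^KY_\kappa$ is $\pi_C(\kappa)$ for $j=s$ and is zero otherwise.

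We have $R^j\Gamma_T^{K_\tau}Y_\kappa=Y_\kappa\otimes H^j(\fl_\tau,\fh)$. The spectral sequence of $\Gamma_T^K=\Gamma_{K_\tau}^K\Gamma_T^{K_\tau}$ therefore gives $R^s\Gamma_T^KY_\kappa=\pi_C(\kappa)$. So $X=R^s\Gamma_T^KL$ lies in $\cC(\pi_C)$, and $\Phi(X)$ has the character of $F$. It follows that $\Phi(X)\cong F$. Since $\Phi$ is exact and faithful, $X$ is simple, and $X\cong\Pi$ by Theorem \ref{thm-reg}.

Let $J$ be the $T$-finite part of $\Hom_{U(\fb)}(U(\fg),\C_\Lambda)$, and let $J_0$ be the analogous $\fg_0$-module. There is an embedding $L\to J$ and a restriction map $J\to J_0$. On the summand $Y_\kappa$ generated by the highest weight vector, their composite is the inclusion of $Y_\kappa$ as the socle of $J_0$. By the Borel--Weil theorem for $K_\tau$, we have $\Gamma_T^{K_\tau}J_0=Y_\kappa$, and the higher derived functors vanish on $J_0$. The same spectral sequence shows that $R^s\Gamma_T^KY_\kappa\to R^s\Gamma_T^KJ_0$ is an isomorphism. Hence the $\fg$-map
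\[
\Pi=R^s\Gamma_T^KL\longrightarrow R^s\Gamma_T^KJ
\]
is nonzero, and so it is injective.

It remains to identify the target. Taylor expansion of Dolbeault forms along $K$ defines $(\fg,K)$-maps from the $K$-finite part of $H^j(D,\cL_\Lambda)$ to $R^j\Gamma_T^KJ$. For homogeneous line bundles on $G_{r,0}/T$, the corresponding maps are isomorphisms \cite{SW,Wo}. The powers of the ideal generated by the odd functions give a finite filtration of $\cL_\Lambda$, which can be refined to have such line bundles as quotients. The module $J$ has the corresponding filtration. Passage to a $K$-isotypic component is exact, so the five lemma shows that our maps are isomorphisms.
\end{proof}

\subsection{The supergroup $U(p,q|r,s)$}\label{sec-ex}

We end with an example in which the inequalities take a closed form for all $F$, typical or not. Let $G=GL(m|n)$ and $G_r=U(p,q|r,s)$, where $m=p+q$ and $n=r+s$. A chamber modulo $W_K$ is a pair of sequences of signs, of signatures $(p,q)$ and $(r,s)$. The simple root $\ep_i-\ep_{i+1}$, or $\delta_j-\delta_{j+1}$, is noncompact when the two corresponding signs differ.

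We choose both elements $h_\fs$ so that $\fb_\fs$ consists of the upper triangular matrices. Write the parameter of $F$ as
\[
\sum_ia_i\ep_i-\sum_jb_j\delta_j,\qquad a_1>\dots>a_m,\quad b_1<\dots<b_n .
\]
For a number $x$, let $\ell_a(x)$ be the least integer $\ell\geq0$ such that $x+\ell$ is not among the $a_i$. Define $\ell_b(x)$ in the same way from the $b_j$.

\begin{proposition}
The pair $(C,F)$ defines a member of the discrete series of $U(p,q|r,s)$ if and only if
\begin{align*}
a_i-a_{i+1}+\ell_b(a_i)&>n&&\text{whenever $\ep_i-\ep_{i+1}$ is noncompact,}\\
b_{j+1}-b_j+\ell_a(b_{j+1})&>m&&\text{whenever $\delta_j-\delta_{j+1}$ is noncompact.}
\end{align*}
\end{proposition}

\begin{proof}
Only singletons are relevant. For $S=\{\ep_i-\ep_{i+1}\}$, the element $w_S$ puts $a_{i+1}$ first and $a_i$ last, and $x_S=(\ep_1-\ep_m)^\vee$. We reach a suitable Borel subsuperalgebra by moving $\ep_m$ past $\delta_1,\dots,\delta_n$. The $\ep_m$-coordinate increases by one each time it meets an equal $b_j$, so it ends at $a_i+\ell_b(a_i)$. Since $\rho_1(x_S)=n$, the inequality $(H_S)$ is the first one displayed.

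Assume that the first inequalities hold. The noncompact roots cut $(a_1,\dots,a_m)$ into blocks, and the parameter of $F_1$ has these blocks in reverse order. For $S=\{\delta_j-\delta_{j+1}\}$, the element $w_S$ puts $b_{j+1}$ first and $b_j$ last. We move $\delta_1$ past $\ep_m,\dots,\ep_1$. The entry $b_{j+1}$ then increases by $\ell_a(b_{j+1})$, provided that the run of consecutive entries $a_i$ starting at $b_{j+1}$ stays inside one block.

If the run left its block, there would be a noncompact root $\ep_i-\ep_{i+1}$ with $a_i-a_{i+1}=1$ and $b_{j+1}<a_i$. The first inequality would force $\ell_b(a_i)=n$, hence $b_1=a_i>b_{j+1}$, which is absurd. Since now $\rho_1(x_S)=m$, the inequality $(H_S)$ is the second one displayed.
\end{proof}

For typical $F$ both correction terms vanish. For atypical $F$ they allow the parameter to come closer to a noncompact wall. For instance, take $U(1,1|1)$ and $a_1-a_2=1$. Then $F$ gives a square integrable supermodule exactly when $b_1=a_1$.

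\end{document}
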